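\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title[Norming functionals and numerical radius operator spaces]
{Norming Functionals and \\ Numerical Radius Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Itoh and Nagisa that every abstract
numerical radius operator space $(X,\W_n)$ embeds in $(\B(\cH),w_n)$ with all
matrix norms preserved. If $f$ is a norming functional of a unit vector
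$x\in\M_n(X)$, then the state needed for the construction is given by the
formula $p(h)=\frac12\re f(hx+xh)$, $h=h^*$. One application of each axiom
verifies this, and no minimax argument, matricial separation theorem or
unitization is required. Ruan's theorem follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

For a Hilbert space $\cH$ and an operator $T\in\B(\cH)$, let
\[
 w(T)=\sup\{\,|(T\xi\,|\,\xi)| : \|\xi\|\le1\,\}
\]
be the numerical radius. We write $w_n$, or just $w$, for the numerical radius
on $\M_n(\B(\cH))=\B(\cH^n)$. Inner products are linear in the first variable.

Ruan \cite{ruan} characterized the linear subspaces of $\B(\cH)$ by their
matrix norms. These norms $\cO_n$ satisfy
\begin{align*}
 &\text{OI.}  && \cO_{m+n}(x\oplus y)=\max\{\cO_m(x),\cO_n(y)\},\\
 &\text{OII.} && \cO_n(\alpha^* x\beta)\le\|\alpha\|\,\cO_m(x)\,\|\beta\|,
\end{align*}
and every system of norms with these properties comes from such a subspace.

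Itoh and Nagisa \cite{itohnagisa} found the counterpart for the numerical
radius. In their terminology, a \emph{numerical radius operator space} is a
complex linear space $X$ with a norm $\W_n$ on each $\M_n(X)$ such that
\begin{align*}
 &\text{WI.}  && \W_{m+n}(x\oplus y)=\max\{\W_m(x),\W_n(y)\},\\
 &\text{WII.} && \W_n(\alpha^* x\alpha)\le\|\alpha\|^2\,\W_m(x).
\end{align*}
In both pairs of axioms $x\in\M_m(X)$, $y\in\M_n(X)$ and
$\alpha,\beta\in\M_{m,n}(\C)$. Their main theorem
\cite[Theorem 2.1]{itohnagisa} states that every such space is a subspace of
some $(\B(\cH),w_n)$.

The difficulty is to find, for a contractive functional $f$ on $\M_n(X)$, a
state $p$ on $\M_n(\C)$ which dominates it in the sense that
\[
 \text{(D)}\qquad |f(\alpha^*y\alpha)|\le p(\alpha^*\alpha)\,\W_r(y)
 \qquad (y\in\M_r(X),\ \alpha\in\M_{r,n}(\C),\ r\in\mathbb N).
\]
In \cite{itohnagisa}, following Effros and Ruan \cite{effrosruan}, two cones of
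functions on the state space are separated by a measure, and $p$ is the
barycenter of that measure. The proof continues with an off-diagonal estimate,
the GNS construction and a version of Smith's lemma. One can also apply the
matricial separation theorem of Effros and Winkler \cite{effroswinkler} to the
unit balls, but the same difficulty then lies inside that theorem. Another
route is to adjoin a unit. For matrix cones with an order unit, the state can
be read off from a separating functional (see \cite[Lemma 2.1]{fnt} and
\cite[Section 2]{kriel}), and Russell \cite{russell} represents the more general
matrix gauge spaces by embedding them in unital operator spaces. On this route
one has to construct an enlarged space with its cones or norms, verify their
properties, and separate there.

We first show that none of these constructions is necessary. The theorem only
requires functionals with $f(x)=\W_n(x)=1$ for some $x$, and for these (D)
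holds with
\[
 p(h)=\tfrac12\re f(hx+xh)\qquad(h=h^*\in\M_n(\C)).
\]
The proof is a comparison of first order terms in one inequality. A Hilbert
space is then obtained from $p$ as in \cite{effrosruan, itohnagisa}, except that
we estimate all matrix levels at once and so do not need Smith's lemma. Apart
from linear algebra and Hilbert space direct sums, the argument uses only the
existence of a norming functional for a vector in a normed space.

The perturbation we use has a precedent in quantum detection theory. Barnett
and Croke \cite{barnettcroke} derive the optimality conditions of Holevo
\cite{holevo} and Yuen, Kennedy and Lax \cite{ykl} by compressing an optimal
measurement by $1-te$, with $e$ a rank one projection, and restoring the lost
mass. Lemma \ref{state} carries that idea over to the unit balls of $\W_n$.
Obtaining states by expanding around a point where a norm is attained is also a
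feature of Haagerup's proof of the noncommutative Grothendieck inequality
\cite{haagerup}. We have not seen the idea used for the theorems of Ruan or of
Itoh and Nagisa.

We finally show, in Section 3, that the formula gives the only state
dominating a norming functional, and that (D) for arbitrary contractive
functionals follows by compactness. That section is not needed for the theorem.

\section{Representations of numerical radius operator spaces}

In this section we prove the representation theorem. We omit the subscript of
$\W_n$ when the size is clear. For a linear map $\varphi$ on $X$ we put
$\varphi_r([y_{ij}])=[\varphi(y_{ij})]$ for $[y_{ij}]\in\M_r(X)$. If
$x\in\M_n(X)$ and $\W(x)=1$, a \emph{norming functional} of $x$ is a linear
functional $f$ on $\M_n(X)$ such that $f(x)=1$ and $|f(z)|\le\W(z)$ for all $z$.
One exists by the Hahn--Banach theorem.

\begin{thm}[Itoh--Nagisa]\label{main}
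Let $(X,\W_n)$ be a numerical radius operator space. There are a Hilbert space
$\cH$ and a linear map $\varPhi:X\to\B(\cH)$ such that
\[
 w(\varPhi_r(y))=\W(y)\qquad\text{for all } y\in\M_r(X),\ r\in\mathbb N .
\]
Thus $\varPhi$ is a $\W$-complete isometry of $X$ onto the concrete numerical
radius operator space $\varPhi(X)$.
\end{thm}

The axioms enter only through the following lemma.

\begin{lem}\label{state}
Let $x\in\M_n(X)$ with $\W(x)=1$, and let $f$ be a norming functional of $x$.
Let $p$ be the complex linear functional on $\M_n(\C)$ whose values on
self-adjoint matrices are
\[
 p(h)=\tfrac12\re f(hx+xh).
\]
Then $p$ is a state and satisfies {\rm(D)}.
\end{lem}

\begin{proof}
Take $y\in\M_r(X)$ with $\W(y)\le1$ and $\alpha\in\M_{r,n}(\C)$. Put
$h=\alpha^*\alpha$ and, for $t>0$,
\[
 \gamma=\begin{bmatrix}1-th\\ \sqrt{2t}\,\alpha\end{bmatrix},
 \qquad\text{so that}\qquad
 \gamma^*\gamma=(1-th)^2+2th=1+t^2h^2 .
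\]
By WI and WII, the element
\[
 \gamma^*(x\oplus y)\gamma=x-t(hx+xh)+2t\,\alpha^*y\alpha+t^2hxh
\]
has norm at most $\|\gamma\|^2=1+t^2\|h\|^2$. Applying $\re f$ gives
\[
 1-2t\,p(h)+2t\re f(\alpha^*y\alpha)+t^2\re f(hxh)\le1+t^2\|h\|^2 .
\]
Cancel the $1$, divide by $2t$ and let $t\to0$. We obtain
\[
 \re f(\alpha^*y\alpha)\le p(\alpha^*\alpha).
\]
The choice $y=0$ shows that $p$ is positive, and $p(1)=\re f(x)=1$. Multiplying
$y$ by complex scalars gives (D).
\end{proof}

\begin{lem}\label{map}
For each $x\in\M_n(X)$ with $\W(x)=1$, there are a Hilbert space $\cK$ of
dimension at most $n$ and a linear map $\varphi:X\to\B(\cK)$ such that
\begin{enumerate}
\item $\|\varphi(v)\|\le2\W(v)$ for all $v\in X$,
\item $w(\varphi_r(y))\le\W(y)$ for all $y\in\M_r(X)$, $r\in\mathbb N$,
\item $w(\varphi_n(x))=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f$ and $p$ as in Lemma \ref{state}. Give the row vectors $\M_{1,n}(\C)$
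the semi-inner product $(a\,|\,b)=p(b^*a)$, with seminorm $\|a\|_p$. Let $\cK$
be the quotient by the null vectors, and let $[a]$ be the class of $a$.

For $v\in X$, the sesquilinear form $(a,b)\mapsto f(b^*va)$ satisfies
$|f(a^*va)|\le\W(v)\|a\|_p^2$ by (D). Polarization gives
$|f(b^*va)|\le\W(v)(\|a\|_p^2+\|b\|_p^2)$. Replacing $(a,b)$ by $(sa,s^{-1}b)$
and taking the infimum over $s>0$, we get
$|f(b^*va)|\le2\W(v)\|a\|_p\|b\|_p$. Hence
\[
 (\varphi(v)[a]\,|\,[b])=f(b^*va)
\]
defines a linear map $\varphi:X\to\B(\cK)$ satisfying (1).

Every vector of $\cK^r$ has the form $\xi_\alpha=([a_1],\dots,[a_r])$, where
$a_1,\dots,a_r$ are the rows of a matrix $\alpha\in\M_{r,n}(\C)$. For
$y=[y_{ij}]\in\M_r(X)$ we have
\begin{align*}
 \|\xi_\alpha\|^2&=\sum_i p(a_i^*a_i)=p(\alpha^*\alpha),\\
 (\varphi_r(y)\xi_\alpha\,|\,\xi_\alpha)&=\sum_{i,j}f(a_i^*y_{ij}a_j)
   =f(\alpha^*y\alpha).
\end{align*}
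So (2) is just (D). When $\alpha$ is the $n\times n$ identity matrix,
$\xi_\alpha$ is a unit vector and
$(\varphi_n(x)\xi_\alpha\,|\,\xi_\alpha)=f(x)=1$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every $n$ and every $x\in\M_n(X)$ with $\W(x)=1$, choose
$\varphi^x:X\to\B(\cK_x)$ by Lemma \ref{map}. Put $\cH=\bigoplus_x\cK_x$ and
$\varPhi(v)=\bigoplus_x\varphi^x(v)$, which is a bounded operator by (1). The
numerical radius of a direct sum is the supremum of the numerical radii of the
summands. Therefore (2) gives
\[
 w(\varPhi_r(y))=\sup_x w(\varphi^x_r(y))\le\W(y).
\]
If $y\ne0$, then by (3) the summand with $x=y/\W(y)$ gives equality.
\end{proof}

Ruan's theorem is deduced as in \cite{itohnagisa}.

\begin{cor}[Ruan]
If norms $\cO_n$ on $\M_n(X)$ satisfy {\rm OI} and {\rm OII}, then there is a
linear map $\varPhi:X\to\B(\cH)$ with $\|\varPhi_n(x)\|=\cO_n(x)$ for all
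$x\in\M_n(X)$, $n\in\mathbb N$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $\W_n=\frac12\cO_n$. For any operator $T$, the
numerical radius of $\left[\begin{smallmatrix}0&T\\0&0\end{smallmatrix}\right]$
is the supremum of $|(T\eta\,|\,\xi)|$ over $\|\xi\|^2+\|\eta\|^2\le1$, which is
$\frac12\|T\|$. Hence
\[
 \|\varPhi_n(x)\|
 =2w\left(\begin{bmatrix}0&\varPhi_n(x)\\0&0\end{bmatrix}\right)
 =\cO_{2n}\left(\begin{bmatrix}0&x\\0&0\end{bmatrix}\right)
 =\cO_{2n}(x\oplus0)=\cO_n(x),
\]
since multiplication by a permutation matrix is isometric by OII.
\end{proof}

\section{Norming functionals and dominating states}

In this section we compare Lemma \ref{state} with the existence statement
\cite[Lemma 2.2(1)]{itohnagisa}. Part (1) below shows that, for a norming
functional, any method of finding a dominating state must arrive at our
formula. Part (2) recovers the general statement.

\begin{prop}
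Let $X$ be a numerical radius operator space, and let $f$ be a linear functional
on $\M_n(X)$ with $|f(z)|\le\W(z)$ for all $z$.
\begin{enumerate}
\item If $f(x)=\W(x)=1$ for some $x$, then the state $p$ of Lemma \ref{state}
is the only state satisfying {\rm(D)}.
\item Whether or not such an $x$ exists, some state satisfies {\rm(D)}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $q$ be a state satisfying (D), and let $h=h^*$. For real $t$,
\[
 0\le q\bigl((1+th)^2\bigr)-\re f\bigl((1+th)x(1+th)\bigr)
  =2t\bigl(q(h)-p(h)\bigr)+O(t^2).
\]
Since $t$ may have either sign, $q(h)=p(h)$.

(2) For a finite dimensional subspace $E\subset X$, let $S_E$ be the compact set
of states satisfying (D) for all $y$ with entries in $E$. Let $c\le1$ be the
norm of $f$ on $\M_n(E)$. If $c=0$, every state lies in $S_E$. If $c>0$, then
$f/c$ restricts to a norming functional of some unit vector of $\M_n(E)$, and
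Lemma \ref{state} applied to $E$ gives a state in $S_E$. As
$S_{E+F}\subset S_E\cap S_F$, the sets $S_E$ have a common point.
\end{proof}

\begin{example}
The concrete case explains the formula for $p$. Let $X\subset\B(\cH)$ and
$x\in\M_n(X)$, and suppose that $w(x)=(x\xi\,|\,\xi)=1$ for a unit vector
$\xi\in\cH^n$. Put $f(z)=(z\xi\,|\,\xi)$. The positive operator
$1-\frac12(x+x^*)$ has expectation zero at $\xi$, so $\frac12(x+x^*)\xi=\xi$.
For self-adjoint $h\in\M_n(\C)$ it follows that
\[
 \tfrac12\re f(hx+xh)=\tfrac12\re\bigl(h\xi\,|\,(x+x^*)\xi\bigr)
 =(h\xi\,|\,\xi).
\]
Thus $p$ is the vector state of $\xi$ on the scalar matrices, expressed in terms
of $f$ and $x$ alone.
\end{example}

\end{document}
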